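\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Fundamental groups and torsion divisors of terminal Fano 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fano 3-fold, Fundamental group, Divisor class group}

\begin{abstract}
We prove that the fundamental group of the smooth locus of a $\Q$-Fano 3-fold has order at most 20, and that this bound is sharp. We also show that exactly 11 groups occur as the torsion subgroup of the class group of a terminal Fano 3-fold.
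\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex. A \textit{terminal Fano 3-fold} is a projective 3-fold $X$ with terminal singularities and $-K_X$ ample. We call it a \textit{$\Q$-Fano 3-fold} if it is also $\Q$-factorial of Picard rank 1. The fundamental group $\pi_1(X_\reg)$ of its smooth locus is finite \cite{TianXu,Braun}, and by Kummer theory
\[
\Cl(X)_{\mathrm{tors}}\cong \operatorname{Hom}\big(\pi_1(X_\reg),\C^*\big).
\]
Both groups are trivial when $X$ is smooth. The problem is to determine which groups appear in the singular case, and how large they can be.

\subsection{Main Theorem}

We write $C_n$ and $D_n$ for the cyclic and dihedral groups of order $n$. We put $F_{20}=C_5\rtimes\operatorname{Aut}(C_5)$ and $M_{16}=\langle a,b\mid a^8=b^2=1,\ bab=a^5\rangle$. The \textit{universal cover} of $X$ is the normal finite cover $Z\to X$ that extends the universal cover of $X_\reg$.

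\begin{theorem}\label{main}
Let $X$ be a terminal Fano 3-fold and let $G=\pi_1(X_\reg)$.
\begin{enumerate}
\item If $X$ is a $\Q$-Fano 3-fold, then $|G|\le 20$. There is a $\Q$-Fano 3-fold with $G\cong F_{20}$.
\item The group $\Cl(X)_{\mathrm{tors}}$ is one of
\[
C_n\ \ (n=1,2,3,4,5,6,8),\qquad C_2^2,\qquad C_2^3,\qquad C_2\times C_4,\qquad C_3^2,
\]
and each of these 11 groups occurs.
\item The group $G$ is one of the 17 groups in Table \ref{table}, or one of $A_4$, $D_{12}$, $S_4$, $C_2\times A_4$. In particular it is solvable, of order at most 24. The groups that occur with Gorenstein universal cover are exactly the 17 in the table.
\end{enumerate}
\end{theorem}

We do not decide whether the four additional groups in (3) occur. By (1), the two of order 24 do not occur for $\Q$-Fano 3-folds.

\subsection{Framework}

Bayle \cite{Bayle} and Sano \cite{Sano95} classified the smooth Fano 3-folds having an involution with isolated fixed points; the quotients have torsion $C_2$. Caravantes \cite{Caravantes} studied torsion divisors in general through their Hilbert series, and gave examples. Prokhorov \cite[Proposition 2.9]{Prokhorov} showed that a torsion class of prime order has order 2, 3, 5 or 7. Khrabrov \cite{Khrabrov} shows that every torsion class has order at most 8 (cf.\ \cite{Caravantes}). For $\Q$-Fano 3-folds of Fano index at least 2, he lists all numerical candidates by computer and realises many of them. Here we make no assumption on the Fano index, we treat non-abelian covers as well, and we use no computer calculation.

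If $|-K_X|$ contains a K3 surface with Du Val singularities, then $G$ acts symplectically on its preimage, and the classifications of Nikulin \cite{Nikulin}, Mukai \cite{Mukai} and Xiao \cite{Xiao} apply. In general $|-K_X|$ may be empty. We recover the fixed point counts of those papers from Reid's Riemann--Roch formula instead, and then follow their counting method. The 3-fold imposes further conditions: of Nikulin's abelian groups, exactly $C_7$, $C_2^4$, $C_4^2$ and $C_2\times C_6$ are missing from Theorem \ref{main}(2).

One action of $S_4$ passes all our numerical tests, and the sharp bound depends on excluding it. We do so by constructing an elliptic fibration on the cover. This uses Alexeev's approach to anticanonical systems \cite{Alexeev} and the classical Frobenius--Stickelberger identity, which also underlies the description of pointed genus one curves in \cite{LP}.

\subsection{Details of the classification}

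For each group $G$, Table \ref{table} names a smooth Fano 3-fold $Z$ such that $X=Z/G$ is terminal with $\pi_1(X_\reg)=G$. Here $V_8\subset\PP^6$ is an intersection of three quadrics, $V_{12}$ is a double cover of the flag 3-fold, $V_{16}$ is a quartic double solid, and $V_{24}\subset(\PP^1)^4$ is a divisor of degree $(1,1,1,1)$. The subscript is $-K_Z^3$. In the basket of $X$, the symbol $r^j$ stands for $j$ points of index $r$. The actions are written out in Section \ref{examples}.

\begin{table}[ht]
\caption{The groups with Gorenstein universal cover}\label{table}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c||c|c|c|}
\hline
$G$ & Basket & $Z$ & $G$ & Basket & $Z$\\ \hline\hline
$C_1$ & $\emptyset$ & any & $C_2\times C_4$ & $2^4,4^4$ & $V_{24}$\\
$C_2$ & $2^8$ & $V_8$ & $C_3^2$ & $3^8$ & $V_{12}$\\
$C_3$ & $3^6$ & $V_{12}$ & $S_3$ & $2^8,3^3$ & $V_{12}$\\
$C_4$ & $2^2,4^4$ & $V_{16}$ & $D_8$ & $2^9,4^2$ & $V_{16}$\\
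$C_5$ & $5^4$ & $V_{16}$ & $D_{10}$ & $2^8,5^2$ & $V_{16}$\\
$C_6$ & $2^2,3^2,6^2$ & $V_{12}$ & $M_{16}$ & $2^2,4,8^2$ & $V_{24}$\\
$C_8$ & $2,4,8^2$ & $V_{24}$ & $C_3\times S_3$ & $2^2,3^3,6^2$ & $V_{12}$\\
$C_2^2$ & $2^{12}$ & $V_8$ & $F_{20}$ & $2^2,4^4,5$ & $V_{16}$\\
$C_2^3$ & $2^{14}$ & $V_8$ & & & \\ \hline
\end{tabular}
\end{table}

\section{Background}\label{background}

We use the theory of terminal singularities in \cite{Reid}, and standard vanishing and adjunction results from \cite{KM}. A terminal point $P\in X$ of index $r$ is the quotient by $\mu_r$ of an isolated hypersurface singularity, its index one cover. Its local fundamental group is $\mu_r$, and every $\Q$-Cartier Weil divisor is locally a multiple of $K_X$. The index one cover has a $\mu_r$-equivariant smoothing. On a nearby fibre, the points with non-trivial stabiliser form a finite set $F_P$, and for $r>1$ one of them is fixed by all of $\mu_r$. Their images are quotient singularities $Q=\frac1{r_Q}(1,-1,b_Q)$, which form the \textit{basket} of $X$.

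For a $\Q$-Cartier Weil divisor $D$ that is locally $i_QK_X$, Reid's formula \cite[\S10]{Reid} reads
\begin{equation}\label{RR}
\chi(D)=\chi(\OO_X)+\frac{D(D-K_X)(2D-K_X)+D\cdot c_2}{12}+\sum_Q\frac1{r_Q}\sum_{1\ne\gamma\in\mu_{r_Q}}\frac{(\det\gamma)^{-i_Q}-1}{\det(1-\gamma^{-1})}.
\end{equation}
Here $\gamma$ is viewed as the matrix $\operatorname{diag}(\zeta,\zeta^{-1},\zeta^{b_Q})$. For a terminal Fano 3-fold one has
\begin{align}
-K_X^3&=2h^0(-K_X)-6+\sum_Q\frac{b_Q(r_Q-b_Q)}{r_Q},\label{degree}\\
-K_X\cdot c_2&=24-\sum_Q\Big(r_Q-\frac1{r_Q}\Big)>0,\label{c2}
\end{align}
where the strict inequality is proved in \cite{IJL}. We need four more results.

\begin{theorem}[\cite{LL}]\label{LL}
A $\Q$-Fano 3-fold satisfies $-K_X^3<3\,(-K_X\cdot c_2)$.
\end{theorem}

\begin{theorem}[\cite{Sano16}]\label{Qsmooth}
A terminal Fano 3-fold with no point of type $cAx/4$ deforms to a terminal Fano 3-fold with only cyclic quotient singularities.
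\end{theorem}

\begin{theorem}[\cite{Bayle,Sano95}]\label{BS}
Let $Z$ be a smooth Fano 3-fold with an involution whose fixed locus is finite. Then $-K_Z^3\in\{4,8,12,16,20,24,32,36,48\}$. Write $\Sigma_d$ for a del Pezzo surface of degree $d$.
\begin{itemize}
\item If $-K_Z^3=12$, then $Z$ is $\PP^1\times \Sigma_2$, or a double cover of $(\PP^1)^3$ or of the flag 3-fold, branched in an anticanonical divisor.
\item If $-K_Z^3=24$, then $Z$ is $\PP^1\times \Sigma_4$ or a divisor of degree $(1,1,1,1)$ in $(\PP^1)^4$.
\item If $-K_Z^3=48$, then $Z=(\PP^1)^3$.
\end{itemize}
\end{theorem}

The Euler numbers of these six 3-folds are $20,-8,-12,16,8,8$ respectively.

\begin{theorem}[\cite{Umezu}]\label{Umezu}
A normal projective surface with trivial dualising sheaf has at most two singular points that are not Du Val.
\end{theorem}

\begin{definition}
A pair $(Z,G)$ is \textit{admissible} if $Z$ is a terminal Fano 3-fold, $G$ is a finite group acting freely outside a finite subset of $Z$, and $X=Z/G$ is terminal. We then call $G$ admissible too.
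\end{definition}

The universal cover of a terminal Fano 3-fold gives an admissible pair. A finite cover of a terminal 3-fold that is \'etale outside finitely many points is terminal. So if $(Z,G)$ is admissible, then so is $(Z,H)$ for every subgroup $H$, and so is $(Z/H,G/H)$ if $H$ is normal. Stabilisers of points of $Z$ are images of local fundamental groups of $X$, so they are cyclic.

To allow for non-quotient singularities, we replace fixed points by the finite $G$-set of \textit{virtual points}
\[
\B=\coprod_{P\in X}G\times^{\mu_r}F_P,
\]
formed with the maps $\mu_r\to G$ from the local fundamental groups. Each $q\in\B$ has a local group $\Gamma_q=\mu_{r_Q}$, which surjects onto the stabiliser $G_q$. We call the order $k_q$ of the kernel the \textit{weight} of $q$. The stabilisers $G_q$ are cyclic, and a point of $Z$ fixed by $g\neq 1$ carries a virtual point fixed by $g$.

The 3-folds $Z/H$ share their index one covers. Hence the basket of $Z/H$ is $\B/H$, with smooth points omitted. In particular the basket of $Z$ consists of the points of weight $k_q>1$, and \eqref{c2} gives
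\begin{equation}\label{budget}
\sum_{q\in\B}\Big(k_q-\frac1{k_q}\Big)<24 .
\end{equation}
So at most 15 virtual points have weight greater than 1.

\section{Fixed points}\label{fixed}

From now on $(Z,G)$ is admissible. Put $h=h^0(Z,-K_Z)$ and
\[
\tau_m(g)=\sum_i(-1)^i\tr\big(g\mid H^i(Z,-mK_Z)\big).
\]
By vanishing and duality, $\tau_0=1$ and $\tau_{-1}=-1$, while $\tau_1$ is the character of $H^0(Z,-K_Z)$.

\begin{lemma}\label{lefschetz}
For $g\ne1$ and $m\in\Z$,
\[
\tau_m(g)=\sum_{q\in\B^g}\frac1{k_q}\sum_{\gamma\in\Gamma_q,\ \gamma\mapsto g}\frac{(\det\gamma)^m}{\det(1-\gamma^{-1})}.
\]
\end{lemma}

\begin{proof}
We may assume $G=\langle g\rangle$. The direct image of $\OO_Z(-mK_Z)$ is a sum of eigensheaves $\OO_X(D_\psi)$, one for each character $\psi$ of $G$. All the $D_\psi$ are $\Q$-linearly equivalent. So by \eqref{RR}, up to a term independent of $\psi$, the number $\chi(D_\psi)$ is
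\[
\sum_Q\frac1{r_Q}\sum_{\gamma\ne1}\frac{\psi(\gamma)^{-1}(\det\gamma)^m}{\det(1-\gamma^{-1})}.
\]
Multiply by $\psi(g)$, sum over $\psi$, and use that there are $k_q|G|/r_Q$ virtual points over $Q$.
\end{proof}

We record the contributions of a single virtual point that we shall use.
\begin{equation}\label{local}
\begin{array}{c|c|l}
\text{order of }g&k_q&\text{contribution}\\ \hline
2&1&-1/8\text{ to }\tau_1\\
2&2&1/4\text{ to }\tau_1\\
3&1&0\text{ to }\operatorname{Re}\tau_1,\text{ and }\pm1/(6\sqrt3)\text{ to }\operatorname{Im}\tau_0\\
3&2&\pm4/(6\sqrt3)\text{ to }\operatorname{Im}\tau_0\\
4&1&1/4\text{ to }\operatorname{Re}\tau_1
\end{array}
\end{equation}

\begin{proposition}\label{orders}
An element $g\ne1$ has order $n\in\{2,3,4,5,6,8\}$. The total weight of $\B^g$ is $\varepsilon(n)=8,6,4,4,2,2$ respectively.
\end{proposition}

\begin{proof}
Let $q\in\B^g$. The elements $\gamma=\operatorname{diag}(\zeta,\zeta^{-1},\zeta^b)$ that map to $g$ are those with $\zeta^{k_q}=\eta_q$, for some primitive $n$-th root of unity $\eta_q$. We have $\sum_{\zeta^k=\eta}|1-\zeta|^{-2}=k^2|1-\eta|^{-2}$. Hence the equality $\tau_0-\tau_{-1}=2$ becomes
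\begin{equation}\label{K3}
\sum_{q\in\B^g}\frac{k_q}{|1-\eta_q|^2}=2 .
\end{equation}
The Galois conjugates of \eqref{K3} hold as well. Conjugating a given $\eta_q$ to $e^{2\pi i/n}$ gives $k_q\le8\sin^2(\pi/n)$, so $n\le8$. Averaging over all conjugates gives the stated total weights, and total weight 3 for $n=7$.

Suppose $n=7$. The bound gives $k_q=1$, so there are three virtual points. Let $\gamma_1,\gamma_2,\gamma_3$ be their matrices and $\delta_j=\det\gamma_j$. If the $\delta_j$ are all equal, then $\tau_{-1}=\delta_1^{-1}\tau_0$, so $\delta_1=-1$, which is absurd. Otherwise one of them, say $\delta_1$, differs from both the others. Then
\[
\tau_2(g)-(\delta_2+\delta_3)\tau_1(g)+\delta_2\delta_3\tau_0(g)=\frac{(\delta_1-\delta_2)(\delta_1-\delta_3)}{\det(1-\gamma_1^{-1})}.
\]
The left side is an algebraic integer. The right side has valuation $2-3<0$ at the prime over 7 in $\Q(e^{2\pi i/7})$, a contradiction.
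\end{proof}

For a cyclic subgroup $C\ne1$ with normaliser $N(C)$, let $w(C)$ be the total weight of the virtual points whose stabiliser is exactly $C$. The group $N(C)/C$ acts freely on these points. Therefore
\begin{equation}\label{count}
\sum_{C'\supseteq C,\ C'\text{ cyclic}}w(C')=\varepsilon(|C|),\qquad |N(C)/C|\ \text{ divides }\ w(C).
\end{equation}
If $w(C)=|N(C)/C|$, these points form one $N(C)$-orbit and have weight 1.

\begin{proposition}\label{abelian}
An admissible abelian group is one of the 11 groups in Theorem \ref{main}(2).
\end{proposition}

\begin{proof}
Let $C=\langle g\rangle$ have maximal order $n\ge2$. By \eqref{count}, $|G/C|$ divides $\varepsilon(n)$. If they are equal, then $\B^g$ is one $G$-orbit of points of weight 1. As $G$ is abelian, $g$ has the same determinant $\delta$ at all of them, and $\delta$ has order $n$. Again $\tau_{-1}=\delta^{-1}\tau_0$, so $n=2$.

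Thus $|G/C|$ is a proper divisor of $\varepsilon(n)$ when $n\ge3$. This leaves the listed groups and $C_2^4$. For $G=C_2^4$, the points with non-trivial stabiliser have weight 1 by \eqref{count}. The others lie in orbits of length 16, so they have weight 1 by \eqref{budget}. Hence $Z$ is Gorenstein, and Lemma \ref{gor}(2) below gives $h=7$. The invariants of $H^0(-K_Z)$ would then have dimension $(7-15)/16$.
\end{proof}

\section{Gorenstein covers}\label{gorenstein}

Suppose that $Z$ is Gorenstein, that is, all weights are 1. By \eqref{degree} and \eqref{local},
\begin{equation}\label{traces}
-K_Z^3=2h-6,\qquad \operatorname{Re}\tau_1(g)=-1,\ 0,\ 1\quad\text{for $g$ of order }2,\ 3,\ 4 .
\end{equation}
Let $H_{18}=C_3^2\rtimes C_2$, where $C_2$ acts by inversion.

\begin{lemma}\label{gor}
Let $(Z,G)$ be admissible with $Z$ Gorenstein.
\begin{enumerate}
\item $G$ contains neither $A_4$ nor $D_{12}$.
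\item If $G$ contains $C_2^3$, then $h=7$.
\item $G$ does not contain $H_{18}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $G$ by the subgroup in question. It has no element of order 4, so $X$ has no point of index 4, and Theorem \ref{Qsmooth} gives a deformation $X'$. Topologically, $X'$ is obtained by replacing a neighbourhood of each singular point with the quotient of the Milnor fibre of its index one cover. The smooth part of this quotient has the same fundamental group as the link. So the $G$-cover extends to $X'$, and it is a smooth Fano 3-fold of the same degree as $Z$. We may therefore assume that $Z$ is smooth, and apply Theorem \ref{BS}. An element of order 3 has six fixed points, so if $3$ divides $|G|$ then $3$ divides the Euler number $e(Z)$.

(1) Taking invariants under $C_2^2$ and under $C_3$ gives $h\equiv3\bmod 4$ and $h\equiv0\bmod3$. So $-K_Z^3$ is 24 or 48, and $e(Z)$ is 16 or 8, a contradiction.

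(2) Taking invariants gives $h\equiv7\bmod8$, so $-K_Z^3$ is 8 or 24. Suppose it is 24. Then $G$ preserves a del Pezzo fibration $Z\to\PP^1$. This is clear for $\PP^1\times\Sigma_4$. For the divisor in $(\PP^1)^4$ we have $b_2=4$ and $b_3=2$, and the topological Lefschetz formula for an involution is
\begin{equation}\label{top}
8=2+2\tr(g\mid H^2)-\tr(g\mid H^3).
\end{equation}
It forces $g$ to act trivially on $H^2$, which proves the claim. Now $C_2^3$ does not act faithfully on $\PP^1$. An element of the kernel has a fixed point on every smooth fibre, a contradiction.

(3) Taking invariants gives $h\equiv9\bmod18$, so $-K_Z^3$ is 12 or 48. As $3\mid e(Z)$, the 3-fold $Z$ is a double cover of the flag 3-fold. It has $b_2=2$, $b_3=18$, and two conic bundle structures over $\PP^2$. Elements of order 3 act trivially on $H^2$, so they have trace 0 on $H^3$. Thus the $C_3^2$-invariants of $H^3$ have dimension 2. An involution $g$ permutes the other eigenspaces without fixing any, so $|\tr(g\mid H^3)|\le2$. By \eqref{top}, $g$ preserves both conic bundles. It then fixes a line in $\PP^2$ pointwise, and it has a fixed point on each conic over that line, a contradiction.
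\end{proof}

\section{Excluded subgroups}\label{excluded}

We return to an arbitrary admissible pair. By \eqref{count}, an involution lies in at most two cyclic subgroups of order 4. This excludes the quaternion group $Q_8$ and the non-abelian groups $C_4\rtimes C_4$ and $C_3\rtimes C_4$.

Let $t$ be an involution in a subgroup $E\cong C_2^3$. The $E$-orbits in $\B^t$ have length 4. So $\B^t$ consists either of eight points of weight 1 or of four points of weight 2. In the second case we call $t$ \textit{heavy}. Distinct involutions fix disjoint sets of virtual points, so by \eqref{budget} $G$ has at most three heavy involutions.

\begin{lemma}\label{heavy}
The set $T$ of heavy involutions of $E$ is empty, or $T\cup\{1\}$ is a subgroup of order 4.
\end{lemma}

\begin{proof}
By \eqref{local}, $\tau_1(t)=1$ if $t$ is heavy and $\tau_1(t)=-1$ otherwise. So the multiplicity of a character $\psi$ of $E$ in $H^0(-K_Z)$ is congruent modulo $\Z$ to $\frac18\big(h+1+2\sum_{t\in T}\psi(t)\big)$. Comparing with the trivial character shows that $\psi(t)=-1$ for an even number of $t\in T$. Hence $\prod_{t\in T}t=1$. Since $|T|\le3$, the lemma follows.
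\end{proof}

\begin{proposition}\label{sylow}
A Sylow 2-subgroup of $G$ is one of $C_1$, $C_2$, $C_4$, $C_8$, $C_2^2$, $C_2^3$, $C_2\times C_4$, $D_8$, $M_{16}$. The Sylow 3- and 5-subgroups embed in $C_3^2$ and $C_5$.
\end{proposition}

\begin{proof}
For odd primes, by Propositions \ref{orders} and \ref{abelian} we only need to exclude the non-abelian group of order 27 and exponent 3. Its centre $C$ has $w(C)=6$ and $|N(C)/C|=9$, contradicting \eqref{count}.

The non-abelian groups of order 16 not containing $Q_8$ are $M_{16}$, $C_4\rtimes C_4$, $D_{16}$, $C_2\times D_8$ and $C_2^2\rtimes C_4$. The second is already excluded. In $D_{16}$ the subgroup $C\cong C_4$ has $w(C)=2$ and $|N(C)/C|=4$, contradicting \eqref{count}.

Let $G$ be $C_2\times D_8$ or $C_2^2\rtimes C_4$. Every involution lies in a $C_2^3$. If $C$ is generated by a central involution that is not a square, then $w(C)=8=|N(C)/C|$, so this involution is not heavy. Suppose that heavy involutions exist. By Lemma \ref{heavy}, together with 1 they form a normal subgroup $T'\cong C_2^2$.
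\begin{itemize}
\item In $C_2^2\rtimes C_4$, every such subgroup contains the non-trivial commutator. This element is central and is not a square, a contradiction.
\item In $C_2\times D_8$, the subgroup $T'$ meets the centre non-trivially. By Lemma \ref{heavy} it lies in both subgroups $C_2^3$, so it is the centre. But the centre contains non-squares.
\end{itemize}
So no involution is heavy, and $Z$ is Gorenstein by \eqref{budget}. Thus $h=7$ by Lemma \ref{gor}. We now use \eqref{traces}. For $C_2^2\rtimes C_4$, the trivial character has multiplicity $(7-7+8)/16$. For $C_2\times D_8$, the character with kernel $D_8$ has multiplicity $\big((7-5+2)-(-6+2)\big)/16$. Neither is an integer.

Hence every subgroup of order 16 is $M_{16}$. In a group of order 32, the unique $C_2^2$ in such a subgroup would be normal, with centraliser of index at most 2. It would then be central in a subgroup of order 16, whereas $M_{16}$ has cyclic centre.
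\end{proof}

\begin{lemma}\label{A5}
The groups $H_{18}$ and $A_5$ are not admissible.
\end{lemma}

\begin{proof}
In both cases $Z$ is not Gorenstein, by Lemma \ref{gor}.

In $H_{18}$, a subgroup $C$ of order 3 has $w(C)=6=|N(C)/C|$, so its fixed points have weight 1. The other orbits have length 9 or 18. By \eqref{budget}, the points of weight greater than 1 form one orbit of length 9 and have weight 2. An involution fixes exactly one of them, so its trace is $\tau_1=\frac14-\frac68\notin\Z$.

For $A_5$ the orbits have length 12, 20, 30 or 60. By \eqref{budget} there is an orbit of length 12 whose points have weight 2. An element $g$ of order 5 fixes two of these points, and they exhaust $\B^g$. They are exchanged by an involution that inverts $g$. So \eqref{K3} reads $4/|1-\eta|^2=2$, which is false for a fifth root of unity $\eta$.
\end{proof}

\section{Proof of Main Theorem: the list of groups}\label{list}

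Let $G$ be admissible. By Proposition \ref{sylow}, $|G|$ divides 720, and if $G$ is a $p$-group it appears in Table \ref{table}.

Suppose that 5 divides $|G|$, and let $N$ be a minimal normal subgroup. If $N$ is non-abelian, it is $A_5$ or $A_6$, contradicting Lemma \ref{A5}. If $N$ is elementary abelian of order 2, 4, 8, 3 or 9, an element of order 5 centralises it, contradicting Proposition \ref{orders}. So $N=C_5$. It is its own centraliser, and $G$ is $C_5$, $D_{10}$ or $F_{20}$.

In the remaining case $|G|=2^a3^b$ with $a,b\ge1$. Then $G$ is solvable, so its Fitting subgroup $F$ contains its own centraliser.
\begin{itemize}
\item If 6 divides $|F|$, then $F=C_6$ by Proposition \ref{abelian}. As $C_3\rtimes C_4$ is excluded, $G$ is $C_6$ or $D_{12}$.
\item If $F=C_3$, then $G=S_3$.
\item If $F=C_3^2$, then $G=F\rtimes H$ for a 2-group $H\subset\GL_2(\mathbb F_3)$. By Lemma \ref{A5}, $H$ does not contain $-1$, the only involution of determinant 1. So $|H|=2$ and $G=C_3\times S_3$.
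\item If $F$ is a 2-group, it has an automorphism of order 3, so it is $C_2^2$ or $C_2^3$. In the first case $G$ is $A_4$ or $S_4$. In the second, $F$ is a Sylow subgroup because $M_{16}$ contains no $C_2^3$, and $G=C_2\times A_4$.
\end{itemize}
This gives the list in Theorem \ref{main}(3). By Lemma \ref{gor}(1), its four additional groups do not occur when $Z$ is Gorenstein. The abelianisation of $G$ is admissible, so Proposition \ref{abelian} gives the list in (2). The existence statements are proved in Section \ref{examples}.

\section{Proof of Main Theorem: Picard rank 1}\label{rankone}

Let $X$ be a $\Q$-Fano 3-fold with universal cover $Z$. We must exclude $G=C_2\times A_4$ and $G=S_4$. In both cases $Z$ is not Gorenstein, and free orbits in $\B$ cannot have weight greater than 1 by \eqref{budget}. Put $A=-K_Z$.

\subsection{The group $C_2\times A_4$}

The set of heavy involutions is stable under conjugation. By Lemma \ref{heavy}, it is empty or consists of the three involutions of $A_4$. In particular the central involution $z$ is not heavy.

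Let $g$ have order 3. It fixes two points of weight 1 with stabiliser $C_6$. The rest of $\B^g$ has total weight 4, and $z$ acts freely on it. If it consisted of two points of weight 2, they would contribute equally to $\tau_0(g)$. Then \eqref{local} would give $6\sqrt3\operatorname{Im}\tau_0(g)=\pm8\pm1\pm1\ne0$. So all points of $\B^g$ have weight 1.

It follows that the involutions of $A_4$ are heavy, and the basket of $Z$ consists of 12 points of index 2. Thus $A\cdot c_2=6$ and $A^3=2h$. The $A_4$-invariants of $H^0(A)$ have dimension $(h+3)/12$, so $h\ge9$ and $A^3\ge3A\cdot c_2$. Dividing by $|G|$ contradicts Theorem \ref{LL}.

\subsection{The group $S_4$: the numerical type}

Let $v$ be a double transposition and $t$ a transposition. By \eqref{count}, the cyclic subgroups $C=\langle v\rangle,\langle t\rangle,C_3,C_4$ have
\[
w(C)=4,\ 8,\ 6,\ 4,\qquad |N(C)/C|=4,\ 2,\ 2,\ 2,\qquad |G/C|=12,\ 12,\ 8,\ 6 .
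\]
The points with stabiliser $\langle v\rangle$ have weight 1. If those with stabiliser $C_4$ have weight 2, they contribute 9 to \eqref{budget}, and $\tau_1(v)=0$. Otherwise $\tau_1(v)=-1$. Among the orbits with stabiliser $\langle t\rangle$, at most one has weight greater than 1. If there is one, it has weight 2 and contributes 18, and $\tau_1(t)=0$. Otherwise $\tau_1(t)=-1$.

Both traces are congruent to $h$ modulo 2, and $9+18>24$. So both traces are $-1$, and all points fixed by involutions have weight 1. Hence exactly one orbit has weight $k>1$; it has stabiliser $C_3$, and $k$ is 2 or 3.

If $k=2$, the basket of $X$ is $2^5,3,4^2,6$. Then $-K_X\cdot c_2=\frac12$ and $-K_X^3=2h^0(-K_X)-\frac12\ge\frac32$, contradicting Theorem \ref{LL}.

So $k=3$, and the basket of $X$ is $2^5,4^2,9$. Then $-K_X\cdot c_2=\frac19$ and $-K_X^3=2h^0(-K_X)-2+b(9-b)/9$. Theorem \ref{LL} forces $b=\pm4$ and $-K_X^3=\frac29$. The point of index 9 has a single basket entry, so it is the quotient singularity $\frac19(1,-1,4)$. We have reached the following situation.
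\begin{itemize}
\item The non-Gorenstein points of $Z$ are eight points $P_i$ of type $\frac13(1,1,2)$, permuted like the vertices of a cube. An element of order 3 fixes two opposite ones, and no other point of $Z$.
\item $A^3=\frac{16}3$, $A\cdot c_2=\frac83$ and $h=3$.
\item $V=H^0(Z,A)$ is the representation of $S_4$ by rotations of the cube, since all involutions have trace $-1$.
\end{itemize}
Let $N\cong C_2^2$ be the normal subgroup of $G$. The divisor $6K_{Z/N}$ is Cartier, so
\begin{equation}\label{twothirds}
A\cdot\Gamma\in\tfrac23\Z\quad\text{for every $N$-invariant curve }\Gamma\subset Z .
\end{equation}

\subsection{The group $S_4$: an elliptic fibration}

\begin{lemma}\label{mobile}
The system $|A|$ has no fixed component, and $\varphi_{|A|}\colon Z\dashrightarrow\PP^2$ is dominant.
\end{lemma}

\begin{proof}
Consider the classes of $\Q$-Cartier Weil divisors numerically proportional to $A$. Since $Z_\reg$ is simply connected, they form an infinite cyclic group, generated by an ample class $A_0$. Since $X$ is a $\Q$-Fano 3-fold, this group contains every $G$-invariant class. If the lemma fails, $A$ is a sum of two non-zero effective classes in this group.

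Write $A=jA_0$. As $3A_0$ is Cartier, $3A_0^3=16/j^3$ is an integer. So $j=2$ and $A_0$ is effective. But $A_0\sim K_Z$ near each $P_i$, and \eqref{RR} gives
\[
h^0(A_0)=1+\tfrac23+\tfrac19-8\cdot\tfrac29=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{K3lemma}
A general $S\in|A|$ is a K3 surface with Du Val singularities, of type $A_2$ at each $P_i$.
\end{lemma}

\begin{proof}
We first show that $S$ is normal. Otherwise $|A|$ has multiplicity at least 2 along a $G$-orbit of curves. Intersecting two general members and using Lemma \ref{mobile}, this orbit has $A$-degree less than $\frac14A^3=\frac43$. Each curve has degree at least $\frac13$, so there are at most three, and each is $N$-invariant. By \eqref{twothirds} the orbit is a single curve $\Gamma$ of degree $\frac23$. This is not an integer, so $\Gamma$ passes through some $P_i$, hence through all eight.

Let $L$ be the pull-back of $\OO_Z(A)$, modulo torsion, to the normalisation of $\Gamma$. The natural map from $L^{\otimes3}$ to the pull-back of $\OO_Z(3A)$ vanishes over each $P_i$. So $3\deg L\le2-8$, and $H^1(L)\ne0$.

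On the other hand, the Koszul complex of $V$,
\[
0\to\OO_Z(-2A)\to\OO_Z(-A)^{3}\to\OO_Z^{3}\to\OO_Z(A)\to0,
\]
is exact away from the base locus, which has dimension at most 1. Let $\mathcal K$ and $\mathcal I$ be the kernel and image of $\OO_Z^3\to\OO_Z(A)$. By Serre duality $H^3(-2A)\to H^3(-A)^3$ is an isomorphism, so $H^3(\mathcal K)=0$. Hence $H^2(\mathcal I)=0$ and $H^1(\OO_Z(A)/\mathcal I)=0$. But the last group surjects onto $H^1(L)$, a contradiction. So $S$ is regular in codimension 1. It is Cohen--Macaulay, hence normal, with $K_S\sim0$ and $H^1(\OO_S)=0$.

Suppose $(Z,|A|)$ is not canonical. Its non-canonical centres are points, and they form a $G$-invariant set. As stabilisers are cyclic, there are at least six. By inversion of adjunction $S$ is not Du Val at any of them, contradicting Theorem \ref{Umezu}. So the pair is canonical and $S$ is Du Val.

The class of $A|_S$ has order 3 at $P_i$, so the singularity there has type $A_{3j-1}$ or $E_6$. By symmetry, the type on a general $S$ is the same at all eight points. A K3 surface has at most 19 exceptional curves, so the type is $A_2$.
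\end{proof}

Let $\mu\colon\tilde S\to S$ be the minimal resolution. Name the two curves over $P_i$ so that
\begin{equation}\label{pullback}
\mu^*A=D+\tfrac13\textstyle\sum_i(2\sigma_i+\Theta_i),\qquad D\cdot\sigma_i=1,\qquad D\cdot\Theta_i=0,
\end{equation}
with $D$ integral. Then $D^2=\frac{16}3-8\cdot\frac23=0$. The restriction $V\to H^0(S,A)=H^0(\tilde S,D)$ is onto, so $h^0(D)=2$ and $h^1(D)=0$.

\begin{lemma}\label{nef}
The divisor $D$ is nef. Hence $|D|$ is an elliptic pencil, the $\sigma_i$ are disjoint sections, and each $\Theta_i$ is a component of a fibre.
\end{lemma}

\begin{proof}
We use the following observation. Suppose $h^0(D')=2$ and $h^1(D')=0$. Let $C$ be a reduced connected curve with $h^0(\tilde S,C)=1$. Then $H^2(D'-C)=H^0(C-D')^*=0$, so $H^1(C,D')=0$ and $D'\cdot C\ge-1$.

Suppose $D$ is not nef. Then $D\cdot\Gamma_1=-1$ for a $(-2)$-curve $\Gamma_1$, which is the strict transform of a base curve of $|A|$. Let $\Gamma_1,\dots,\Gamma_n$ be the strict transforms of the $G$-translates of that curve. Since $S$ is general, the intersection numbers among $D,\Gamma_j,\sigma_i,\Theta_i$ are $G$-invariant. The $\Gamma_j$ are fixed components of $|D|$, so they are disjoint by the observation.

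Put $s=\sigma_i\cdot\sum_j\Gamma_j$ and $u=\Theta_i\cdot\sum_j\Gamma_j$. The divisor $D'=D-\sum_j\Gamma_j$ has $D'^2=0$ and $h^0(D')=2$, so $h^1(D')=0$. Applying the observation to $\Theta_i$ and to $\sigma_i+\Theta_i$ gives $u\le1$ and $s+u\le2$. By \eqref{pullback} and Lemma \ref{mobile}, the total degree of the orbit satisfies
\begin{equation}\label{orbitdegree}
0<\tfrac83(2s+u)-n<\tfrac{16}3 .
\end{equation}
By \eqref{twothirds}, $n$ is even. Each $\Gamma_j$ meets $\sum_i(\sigma_i+\Theta_i)$ in $8(s+u)/n$ points, counted with multiplicity. Since $n$ divides 24, we get $n\in\{2,4,8\}$.

So the stabiliser of each curve contains an element of order 3. The stabiliser acts faithfully on the normalisation $\Gamma_j\cong\PP^1$, and the fixed points of its elements of order 3 lie over the $P_i$.

If $n=2$, the stabiliser is $A_4$, and there are eight such points on $\Gamma_j$. Thus $s+u=2$ and $2s+u\ge3$, contradicting \eqref{orbitdegree}.

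If $n$ is 4 or 8, at most four points of $\Gamma_j$ lie over the $P_i$. Two are fixed by $C_3$, and any others would come in threes. So $\Gamma_j$ meets only the exceptional curves over one pair of opposite vertices. Choose one translate for each of the four pairs. With the curves $\sigma_i,\Theta_i$ over the pair, this gives four mutually orthogonal configurations of five curves, with the same intersection matrix.

By the Hodge index theorem this matrix is negative semidefinite. It is not definite, since $4\cdot5>19$. So the connected component containing $\Gamma_j$ is an affine Dynkin diagram, and removing $\Gamma_j$ from it leaves $A_2$ or $2A_2$. Only $\tilde A_2$ has this property. Then \eqref{pullback} gives $\mu^*A\cdot\Gamma_j=-1+1=0$, contradicting ampleness.
\end{proof}

Choose a basis $X_1,X_2,X_3$ of $V$ on which $G$ acts by signed permutation matrices. Label the $P_i$ equivariantly by the vertices $(\pm1,\pm1,\pm1)$, and let $P_0$ correspond to $(1,1,1)$.

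\begin{lemma}\label{line}
For a primitive cube root of unity $\omega$, the curve $\Theta_0$ lies over the line
\[
\ell=\{X_1+\omega X_2+\omega^2X_3=0\}\subset\PP^2.
\]
\end{lemma}

\begin{proof}
Let $z_1,z_2,z_3$ be coordinates of $\mu_9$-weights $1,-1,4$ on the index one cover of $P_0$. A section of $A$ has the form $f\,\partial_1\wedge\partial_2\wedge\partial_3$, and the linear part of $f$ lies in $\langle z_1,z_3\rangle$. The preimage of $S$ in the cover is smooth, because $S$ has type $A_2$ there. By \eqref{pullback} and Lemma \ref{nef}, a second general section cuts a smooth curve on this preimage. So the linear parts of the elements of $V$ span $\langle z_1,z_3\rangle$.

Hence there is a unique $c\in V$, up to scalars, with zero linear part. By \eqref{pullback}, the member of $|D|$ containing $\Theta_0$ does not give a smooth curve in the cover, so it is the one cut out by $c$. The stabiliser $C_3$ has each character exactly once in $V$, and $c$ is an eigenvector. The trivial character is accounted for by the invariant term $z_3\,\partial_1\wedge\partial_2\wedge\partial_3$, so $c$ is not invariant.
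\end{proof}

\subsection{The group $S_4$: the contradiction}

By Lemma \ref{nef}, the generic fibre of $\varphi_{|A|}$ is a curve of genus 1. Its branches through the $P_i$ give eight rational points, permuted by $G$. Let $\Omega$ be the rational 3-form dual to the section $X_3$ of $-K_Z$, and put
\[
\varpi=X_3^{-2}\,\frac{\Omega}{d(X_1/X_3)\wedge d(X_2/X_3)} .
\]
This is a relative differential, homogeneous of degree $-2$. It is unchanged by unimodular changes of the basis of $V$, so it is $G$-invariant. For a general basis, the residue of $(X_3/X_1)\Omega$ along $S=\{X_1=0\}$ is a nowhere vanishing 2-form on $\tilde S$. So $\varpi$ generates the Hodge bundle of $\tilde S\to\PP^1$ over $X_3\ne0$.

Write the Jacobian of the generic fibre as $y^2=x^3+ax+b$ with $\varpi=dx/2y$. Over a general line this is the minimal Weierstrass model. For two of the eight points $p\ne q$, put $x_{pq}=x(p-q)$. The sections $\sigma_i$ are disjoint, so $x_{pq}$ has no poles and is a quartic form in $X_1,X_2,X_3$.

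The points $p-q$, $q-r$, $r-p$ are collinear. Let $\lambda_{pqr}$ be the slope of their line. The addition law gives
\begin{equation}\label{FS}
\lambda_{pqr}^2=x_{pq}+x_{qr}+x_{rp},
\end{equation}
so $\lambda_{pqr}$ is a quadratic form. Up to a universal sign, it equals $\zeta(p-q)+\zeta(q-r)+\zeta(r-p)$, where $\zeta$ is the Weierstrass function. Therefore $\lambda$ is a $G$-equivariant alternating 2-cocycle on the eight points, with values in $\operatorname{Sym}^2V$.

The cocycle is not zero. Otherwise \eqref{FS} would force all $x_{pq}$ to vanish, while at most two points of an elliptic curve have $x=0$.

Let $o$ be the point corresponding to $P_0$. Over $\ell$, the section $\sigma_0$ meets $\Theta_0$ and the other seven do not. So each $q-o$ specialises to the singular point of the Weierstrass cubic, and $x_{oq}|_\ell=x_0$ is independent of $q$. Square the cocycle relation $\lambda_{qrs}=\lambda_{oqr}+\lambda_{ors}+\lambda_{osq}$ and use \eqref{FS}. For all distinct $q,r,s\ne o$ we obtain
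\begin{equation}\label{constant}
\lambda_{oqr}\lambda_{ors}+\lambda_{ors}\lambda_{osq}+\lambda_{osq}\lambda_{oqr}=-3x_0\quad\text{on }\ell .
\end{equation}
We show that this forces $\lambda=0$.

Let $W$ be the permutation representation on the eight points, modulo constants. The alternating 2-cocycles form the representation $\Lambda^2W$. On the classes of $1$, $t$, $v$ and the elements of order 3 and 4, the characters of $\Lambda^2W$ and $\operatorname{Sym}^2V$ are $(21,-3,-3,0,1)$ and $(6,2,2,0,0)$. So the equivariant cocycles form a space of dimension 3. To write them down, put
\begin{gather*}
e_0=(1,1,1),\quad e_1=(1,-1,-1),\quad e_2=(-1,1,-1),\quad e_3=(-1,-1,1),\\
m=(X_2X_3,\ X_3X_1,\ X_1X_2),\qquad d=(X_2^2-X_3^2,\ X_3^2-X_1^2,\ X_1^2-X_2^2).
\end{gather*}
Write $i^\pm$ for the vertex $\pm e_i$, so that $o=0^+$. Define an antisymmetric function $f$ by
\[
f(i^\pm,j^\pm)=\pm\beta\,(e_i\times e_j)\cdot m,\qquad f(i^+,j^-)=\alpha\,(e_j-e_i)\cdot m+\gamma\,(e_ie_j)\cdot d,
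\]
where $e_ie_j$ is the coordinatewise product. It is equivariant under $A_4$ and under the rotation $(X_1,X_2,X_3)\mapsto-(X_2,X_1,X_3)$. Its coboundary vanishes only for $\alpha=\beta=\gamma=0$. Hence $\lambda_{pqr}=f(p,q)+f(q,r)+f(r,p)$ for some $\alpha,\beta,\gamma\in\C$.

We list $\frac12(\lambda_{oqr},\lambda_{ors},\lambda_{osq})$ for three triples $(q,r,s)$. With $\xi=\alpha(m_2+m_3)$ and $\eta=\beta(m_2-m_3)$, they are
\begin{align*}
(1^+,2^+,3^+)&:\quad 2\beta(m_1+m_2-m_3),\quad 2\beta(m_2+m_3-m_1),\quad 2\beta(m_3+m_1-m_2);\\
(0^-,1^-,2^-)&:\quad \xi-\eta-\gamma d_1,\quad \alpha(m_1-m_2)-\beta(m_1+m_2)+\gamma(d_1-d_2),\\
&\qquad\qquad -\alpha(m_1+m_3)+\beta(m_3-m_1)+\gamma d_2;\\
(1^+,1^-,0^-)&:\quad \xi+\eta-\gamma d_1,\quad -\xi+\eta+\gamma d_1,\quad -\xi-\eta-\gamma d_1 .
\end{align*}
Let $E_1,E_2,E_3$ be the second elementary symmetric functions of these three rows. By \eqref{constant} they agree on $\ell$. Put $\theta=\omega^2-\omega$, so that $\theta^2=-3$, and put $\beta'=\theta\beta$ and $\gamma'=\theta\gamma$.

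At $(1,1,1)\in\ell$ we have $E_1=12\beta^2$ and $E_2=-4\alpha^2$. So $\alpha^2=\beta'^2$.

At $(1,\omega,\omega^2)\in\ell$ we have $m=(1,\omega^2,\omega)$ and $d=\theta m$. Then
\[
E_1=0,\qquad E_2=2\omega^2\big((\alpha+\gamma')^2-\beta'^2\big),\qquad E_3=\beta'^2-(\alpha+\gamma')^2+2\beta'(\alpha-\beta'-\gamma').
\]
If $\beta=0$, these equations give $\alpha=\gamma=0$, so $\lambda=0$. If $\beta\neq0$, they give $\gamma'=\alpha-\beta'$ and $(2\alpha-\beta')^2=\beta'^2$. So $\alpha=\beta'$ and $\gamma=0$.

In the latter case, at $(-\omega,1,0)\in\ell$ we get $E_1=-4\omega^2\beta^2$ and $E_2=\omega^2(\beta^2-\alpha^2)=4\omega^2\beta^2$, which is impossible. Thus $\lambda=0$, a contradiction. This excludes $S_4$ and proves the bound in Theorem \ref{main}(1).

\section{Examples}\label{examples}

Every group in Table \ref{table} is contained in one of $F_{20}$, $D_8$, $M_{16}$, $C_3\times S_3$, $C_2^3$. For each of these five we give an action on a smooth Fano 3-fold $Z$ with the following property: every $g\ne1$ has finitely many fixed points, and at each of them two of its tangent eigenvalues are inverse to each other. The condition on eigenvalues is automatic for involutions.

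A stabiliser then acts freely on $\C^3\setminus\{0\}$. Every non-cyclic subgroup of our five groups contains $C_2^2$, $C_3^2$, $S_3$ or $D_{10}$, and none of these has such a linear action. So the stabilisers are cyclic, and the quotient singularities are terminal. As $Z$ is simply connected, $\pi_1((Z/H)_\reg)=H$ for every subgroup $H$. This completes the proof of Theorem \ref{main}.

\subsection{The groups $F_{20}$ and $D_8$}

Let $Z=\{y^2=f\}\subset\PP(1^4,2)$, where $f$ is the smooth quartic
\[
f=x_1^3x_2-x_2^3x_4+x_4^3x_3-x_3^3x_1 .
\]
With indices modulo 5 and $\zeta$ a primitive fifth root of unity, $F_{20}$ is generated by
\[
g\colon(x_j,y)\mapsto(\zeta^jx_j,\ y),\qquad \rho\colon(x_j,y)\mapsto(x_{2j},\ iy).
\]
The fixed points of $g$ lie over the four coordinate points, which $\rho$ permutes. At the first, the local coordinates $x_3,x_4,y$ have weights $2,3,3$. The involution $\rho^2$ fixes the points with $y=f=0$ over its two eigenlines, and $f$ does not vanish identically on either line. At a fixed point of $\rho$, the tangent eigenvalues on $\PP^3$ are $i,-1,-i$. The eigenvalue $-1$ is normal to $\{f=0\}$, so $i$ and $-i$ occur on $Z$. Since $Z$ has Picard rank 1, $Z/F_{20}$ is a $\Q$-Fano 3-fold.

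For $D_8$ take $f=x_0x_2(x_0^2+x_2^2)+x_1x_3(x_1^2+x_3^2)$ and
\[
\rho\colon(x_j,y)\mapsto(i^jx_j,\ iy),\qquad s\colon(x_0,x_1,x_2,x_3,y)\mapsto(x_1,x_0,x_3,x_2,-y).
\]
Each of the involutions $\rho^2$, $s$, $\rho s$ fixes the points with $y=f=0$ over its two eigenlines, and again $f$ does not vanish identically on these lines. The eigenvalues of $\rho$ are as before.

\subsection{The group $M_{16}$}

In affine coordinates on $(\PP^1)^4$, put
\[
a(x)=(x_2,x_3,x_4,-x_1),\qquad b(x)=(-1/x_1,\ 1/x_2,\ -1/x_3,\ 1/x_4).
\]
These generate $M_{16}$. Let $\zeta$ be a primitive eighth root of unity, and put $\Pi=x_1x_2x_3x_4$, $u_j=\zeta^jx_j$ and $v_j=(-\zeta)^j\,\Pi/x_j$. The divisor $Z$ defined by $f=\sum_{j=1}^4(u_j+v_j)$ is invariant.

At a singular point in the torus, the equations $f=x_j\partial_jf=0$ give $\sum u_j=0$ and $u_j=v_j$. Then $u_j=\pm\zeta^{3j}\sqrt\Pi$. This is impossible, because the four numbers $\zeta^{3j}$ are linearly independent over $\Q$. Off the torus we may assume $x_1=0$ by symmetry. The form $f|_{x_1=0}=\zeta^2x_2+\zeta^3x_3+\zeta^4x_4-\zeta x_2x_3x_4$ defines a smooth surface in $(\PP^1)^3$. So $Z$ is smooth.

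The three involutions act non-trivially on each factor, so all fixed loci are finite. At a fixed point in $(\PP^1)^4$, an element of order 4 has eigenvalues $i,-i,i,-i$, and an element of order 8 has the four primitive eighth roots of unity. Removing one eigenvalue leaves an inverse pair.

\subsection{The group $C_3\times S_3$}

Let $Y=\{\sum_jx_jy_j=0\}\subset\PP^2\times\PP^2$, with indices modulo 3, and put
\[
B_0=\sum_jx_j^2y_j^2,\qquad B_1=\sum_j\big(x_j^2y_{j+1}y_{j+2}+y_j^2x_{j+1}x_{j+2}\big).
\]
The surface $\{B_0=0\}\subset Y$ is the union of two smooth sextic del Pezzo surfaces. They meet in the hexagon $x_0y_0=x_1y_1=x_2y_2=0$, which is ample on both. On each side of the hexagon, $B_1$ vanishes only at the two vertices, and simply. So the base curve of the pencil is reduced, and at each of its points $B_0$ or $B_1$ is smooth. By Bertini, $Z=\{w^2=B_0+cB_1\}\to Y$ is a smooth double cover for general $c\in\C$.

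The group is generated by the cyclic permutation of the indices and by $(x_j,y_j)\mapsto(\omega^jx_j,\omega^{-j}y_j)$, both fixing $w$, and by the involution $(x,y,w)\mapsto(y,x,-w)$. The involution fixes the finitely many branch points on the conic $x=y$.

Every element of order 3 acts on the $x_j$ with eigenvalues $1,\omega,\omega^2$, so it fixes six points of $Y$. At each of them, after inverting the element if necessary, the local coordinates have weights $1,2,2$, the branch equation has weight 2, and $w$ has weight 1. So the weights on $Z$ are $1,2,1$. The eigenvalues of an element of order 6 are the negatives of these.

\subsection{The group $C_2^3$}

Let $C_2^3$ act on $\PP^6$ through its seven non-trivial characters, and let $Z$ be cut out by three general diagonal quadrics. Each involution fixes a $\PP^2$, which misses $Z$, and a $\PP^3$, which meets $Z$ in eight points.

\begin{thebibliography}{99}

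\bibitem{Alexeev} V.~Alexeev. General elephants of $\Q$-Fano 3-folds. \emph{Compositio Math.}, 91:91--116, 1994.

\bibitem{Bayle} L.~Bayle. Classification des vari\'et\'es complexes projectives de dimension trois dont une section hyperplane g\'en\'erale est une surface d'Enriques. \emph{J. Reine Angew. Math.}, 449:9--63, 1994.

\bibitem{Braun} L.~Braun. The local fundamental group of a Kawamata log terminal singularity is finite. \emph{Invent. Math.}, 226:845--896, 2021.

\bibitem{Caravantes} J.~Caravantes. Low codimension Fano--Enriques threefolds. \emph{Note Mat.}, 28, 2008.

\bibitem{IJL} M.~Iwai, C.~Jiang, and H.~Liu. Miyaoka type inequality for terminal threefolds with nef anti-canonical divisors. \emph{Sci. China Math.}, 68, 2025.

\bibitem{Khrabrov} K.~Khrabrov. Fano--Enriques threefolds of Fano index $>1$. arXiv:2611.17893, 2026.

\bibitem{KM} J.~Koll\'ar and S.~Mori. \emph{Birational geometry of algebraic varieties}. Cambridge University Press, 1998.

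\bibitem{LP} Y.~Lekili and A.~Polishchuk. A modular compactification of $\mathcal M_{1,n}$ from $A_\infty$-structures. \emph{J. Reine Angew. Math.}, 755:151--189, 2019.

\bibitem{LL} H.~Liu and J.~Liu. Kawamata--Miyaoka-type inequality for $\Q$-Fano varieties with canonical singularities II: terminal $\Q$-Fano threefolds. \emph{\'Epijournal G\'eom. Alg\'ebrique}, 9, 2025.

\bibitem{Mukai} S.~Mukai. Finite groups of automorphisms of K3 surfaces and the Mathieu group. \emph{Invent. Math.}, 94:183--221, 1988.

\bibitem{Nikulin} V.~V.~Nikulin. Finite groups of automorphisms of K\"ahlerian K3 surfaces. \emph{Trudy Moskov. Mat. Obshch.}, 38:75--137, 1979.

\bibitem{Prokhorov} Y.~Prokhorov. $\Q$-Fano threefolds of large Fano index, I. \emph{Doc. Math.}, 15:843--872, 2010.

\bibitem{Reid} M.~Reid. Young person's guide to canonical singularities. In \emph{Algebraic geometry, Bowdoin 1985}, volume 46 of \emph{Proc. Sympos. Pure Math.}, pages 345--414. Amer. Math. Soc., 1987.

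\bibitem{Sano95} Takeshi Sano. On classifications of non-Gorenstein $\Q$-Fano 3-folds of Fano index 1. \emph{J. Math. Soc. Japan}, 47:369--380, 1995.

\bibitem{Sano16} Taro Sano. On deformations of $\Q$-Fano 3-folds. \emph{J. Algebraic Geom.}, 25:141--176, 2016.

\bibitem{TianXu} Z.~Tian and C.~Xu. Finiteness of fundamental groups. \emph{Compos. Math.}, 153:257--273, 2017.

\bibitem{Umezu} Y.~Umezu. On normal projective surfaces with trivial dualizing sheaf. \emph{Tokyo J. Math.}, 4:343--354, 1981.

\bibitem{Xiao} G.~Xiao. Galois covers between K3 surfaces. \emph{Ann. Inst. Fourier}, 46:73--88, 1996.

\end{thebibliography}

\end{document}
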